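\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Eo}{\mathcal{E}_0}
\newcommand{\F}{\mathcal{F}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\PSH}{\mathcal{PSH}}
\newcommand{\ddcn}[1]{(dd^c #1)^n}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title{The complex Monge-Amp\`ere equation without growth conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a non-negative Radon measure on a Stein manifold of dimension
at least two is the complex Monge-Amp\`ere measure of a global
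plurisubharmonic function as soon as it is locally dominated by such
measures. Nothing is assumed at infinity, and the measure may charge
pluripolar sets. Among domains in $\C^n$, this property characterizes the
pseudoconvex ones. If the measure is carried by a pluripolar subset of a
bounded hyperconvex domain, then the boundary values of the solution can be
prescribed as well, however fast the measure grows.
\end{abstract}

\maketitle

\section{Introduction}

Our subject is the existence of global plurisubharmonic solutions of the
equation $\ddcn{u}=\mu$ for a non-negative Radon measure $\mu$ of arbitrary
size. In one variable there are two classical answers. On an open Riemann
surface a solution always exists, and on the disc a negative solution exists
precisely when $\mu$ satisfies the Blaschke condition. We show that for
$n\geq 2$ the first statement remains true, subject only to local
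solvability. We also show that the Blaschke condition has no counterpart for
measures carried by pluripolar sets.

The existence theory for weak solutions began with the work of Bedford and
Taylor~\cite{BT76} on the Dirichlet problem. Ko{\l}odziej~\cite{Ko} proved
that a bounded subsolution yields a bounded solution. Cegrell treated
measures on a bounded hyperconvex domain that vanish on pluripolar sets, first
those of finite mass (Lemma~5.14 in~\cite{Ce04}) and then those that
integrate some strictly negative plurisubharmonic function~\cite{Ce08}. Point
masses were considered by Lempert~\cite{Lem}, Demailly~\cite{De},
Lelong~\cite{Le89}, Zeriahi~\cite{Ze} and Xing~\cite{Xi}. These lines of work
were brought together by \AA hag, Cegrell, Czy\.z and Hiep, who solved the
equation whenever it has a subsolution in Cegrell's class $\E$ of negative
functions (Theorem~4.13 in~\cite{ACCH}). \AA hag and Czy\.z~\cite{AC} carried
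this over to arbitrary pseudoconvex domains, assuming a global subsolution
that has a maximal plurisubharmonic majorant. The passage from local to global
solvability within the Cegrell classes was studied by Quy~\cite{Qu}.

Within these classes a global restriction on $\mu$ cannot be avoided
(Example~5.4 in~\cite{Ce08}). Outside them, the method of one variable fails,
since solutions cannot be added. A global subsolution is not enough for the
Perron method either: it may, like $|z|^2$ on $\C^n$, have no maximal
majorant.

Let $\D(X)$ be the domain of definition of the Monge-Amp\`ere operator on a
complex manifold $X$, in the sense of Cegrell~\cite{Ce04} and
B{\l}ocki~\cite{Bl06}. From now on $n\geq2$. Our main result says that
\emph{local} subsolutions are sufficient.

\bigskip

\noindent{\bf Theorem~\ref{thm_stein}}: {\em Let $\mu$ be a non-negative Radon
measure on a Stein manifold $X$. Suppose that every point has a neighborhood
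$U$ on which $\mu\leq\ddcn{w}$ for some $w\in\D(U)$. Then $\mu=\ddcn{u}$ for
some $u\in\D(X)$.}

\bigskip

The hypothesis is clearly necessary. It holds for every Radon measure that
vanishes on pluripolar sets, and for every atomic one. The assumption on $X$
is also sharp: a domain in a Stein manifold for which the conclusion holds is
itself Stein (Theorem~\ref{thm_converse}).

The solutions above are in general unbounded from above. Our second result
shows that the pluripolar part of $\mu$ is never the reason for this. Here
$\N(H)$ is the class of functions with the generalized boundary values $H$.

\bigskip

\noindent{\bf Theorem~\ref{thm_dir}}: {\em Let $\Omega\subset\C^n$ be a bounded
hyperconvex domain, and let $\mu$ be a Radon measure on $\Omega$ that is
carried by a pluripolar set and is locally dominated as above. Then for every
maximal $H\in\E$ there is a function $u\in\N(H)$ with $\ddcn{u}=\mu$. It can be
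chosen arbitrarily close to $H$ in $L^1_{loc}(\Omega)$.}

\bigskip

Both theorems reduce a global problem to a local one. We do not discuss which
measures on pluripolar sets are locally dominated, nor the regularity of the
solutions.

To prove Theorem~\ref{thm_stein} we map $X$ into a Fatou-Bieberbach domain on
which the first coordinate is controlled by the others, in such a way that the
image of $\mu$ stays locally finite. The pull-back of \emph{any} entire
plurisubharmonic function then has a maximal majorant. To prove
Theorem~\ref{thm_dir} we construct, for an arbitrary singularity, an analogue
of the familiar functions
$\max(\varepsilon\log|z_1|,\varepsilon^{-1}\log|z_2|)$, which tend to zero and
yet keep their mass. The construction uses Lelong's idea~\cite{Le83} of
approximating a plurisubharmonic function by truncations of $\frac1m\log|f|$.
For discrete measures, the absence of a growth condition is in the spirit of
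the example of Cornalba and Shiffman~\cite{CS}. Decreasing limits of truncated
logarithms also appear in the recent work of Li and Xia~\cite{LX} on the
zero-mass conjecture.

Section~\ref{sec_back} lists the results that we quote, and
Section~\ref{sec_aux} contains three lemmas on the class $\F$. Stein manifolds
are treated in Section~\ref{sec_stein} and the Dirichlet problem in
Section~\ref{sec_dir}. These last two sections are independent of each other.

\section{Background and definitions}\label{sec_back}

Manifolds are connected and of dimension $n\geq2$, measures are non-negative,
and $\beta=dd^c|z|^2$. The letter $\Omega$ stands for a bounded hyperconvex
domain in $\C^n$. A Radon measure splits uniquely as $\mu=\mu_r+\mu_s$, where
$\mu_r$ vanishes on pluripolar sets and $\mu_s$ is carried by one.

The class $\Eo=\Eo(\Omega)$ consists of the bounded plurisubharmonic functions
that tend to zero at $\partial\Omega$ and have finite Monge-Amp\`ere mass. The
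limits of decreasing sequences in $\Eo$ with bounded masses form $\F$, and the
non-positive plurisubharmonic functions that agree locally with members of
$\F$ form $\E$. For $u\in\F$ we put
\[
\|u\|=\Big(\int_\Omega\ddcn{u}\Big)^{1/n}.
\]
A plurisubharmonic function on a manifold $X$ is in $\D(X)$ if, up to an
additive constant, it is in $\E$ on some coordinate ball around each point.

The smallest maximal plurisubharmonic majorant of $u\in\E$ is denoted by
$\tilde u$. Outside a pluripolar set it is the limit of an increasing sequence
of plurisubharmonic functions, each equal to $u$ off a compact set, and
$\widetilde{u+v}\geq\tilde u+\tilde v$ (Section~2 in~\cite{ACCH}). Set
$\N=\{u\in\E:\tilde u=0\}$; this class contains $\F$. A plurisubharmonic
function $u$ is in $\N(H)$ if $w+H\leq u\leq H$ for some $w\in\N$.

We use the convergence theorems, quasicontinuity and plurifine locality of
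Bedford and Taylor~\cite{BT82,BT87} freely, together with the following facts.

\begin{itemize}
\item[(P1)] The class $\D$ is a biholomorphically invariant convex cone. It
contains the plurisubharmonic majorants of its members, and
$\E=\{u\in\D(\Omega):u\leq0\}$. The measure
$dd^cu_1\wedge\cdots\wedge dd^cu_n$ is defined and multilinear on $\D$. It is
weakly continuous along monotone sequences with limits in $\D$
(\cite{Ce04,Bl06}).

\item[(P2)] On $\F$ we have $\|u+v\|\leq\|u\|+\|v\|$, and a decreasing sequence
with $\|u_j\|$ bounded has its limit in $\F$. Hence $\sum u_j\in\F$ if
$\sum\|u_j\|<\infty$. If $u\in\F$, then $u$ is a decreasing limit of functions
in $\Eo\cap C(\bar\Omega)$, and its non-positive plurisubharmonic majorants are
in $\F$. For plurisubharmonic $h\leq0$, the integral
$\int_\Omega(-h)\,dd^cu_1\wedge\cdots\wedge dd^cu_n$ increases when the
$u_i\in\F$ decrease. It is continuous along decreasing sequences with limits
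in $\F$ (\cite{Ce04}; Lemma~3.3 in~\cite{ACCH}).

\item[(P3)] For $u\in\E$ and an open set $O\Subset\Omega$, let
\[
u_O=\sup\{\varphi\in\PSH(\Omega):\varphi\leq0,\ \varphi\leq u\text{ on }O\}.
\]
Then $u_O\in\F$, $u_O\geq u$ with equality on $O$, and $\ddcn{u_O}$ is supported
in $\bar O$ (\cite{Ce04}). If $\Omega'\Subset\Omega$ is hyperconvex, every
$u\in\F(\Omega')$ has a \emph{subextension} $v\in\F(\Omega)$, with $v\leq u$ on
$\Omega'$ and $\|v\|\leq\|u\|$ (\cite{CZ}).

\item[(P4)] The pluripolar part of $\ddcn{u}$ is carried by $\{u=-\infty\}$
(Theorem~5.11 in~\cite{Ce04}). If $u_i,v_i\in\D(U)$ and $u_i\leq v_i+C$, then
$dd^cu_1\wedge\cdots\wedge dd^cu_n\geq dd^cv_1\wedge\cdots\wedge dd^cv_n$ on
pluripolar subsets of $U$ (Demailly's lemma, Lemma~4.1 in~\cite{ACCH}).

\item[(P5)] Let $\mu$ vanish on pluripolar sets. If $\mu(\Omega)<\infty$, then
$\mu=\ddcn{u}$ for some $u\in\F$ (Lemma~5.14 in~\cite{Ce04}). If $u,v\in\D$,
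$\ddcn{u}\geq\mu$ and $\ddcn{v}\geq\mu$, then $\ddcn{\max(u,v)}\geq\mu$
(Proposition~4.3 in~\cite{KH}).
\end{itemize}

Our starting point is formed by Theorems~4.7 and~4.13 in~\cite{ACCH}.

\begin{theorem}\label{thm_acch}
{\rm(1)} Let $w\in\F$. To every bounded Borel function $\tau\geq0$ vanishing off
$\{w=-\infty\}$ there corresponds $w^\tau\in\F$ with
$\ddcn{w^\tau}=\tau\ddcn{w}$, and $w^\tau$ decreases as $\tau$ increases.

{\rm(2)} Let $w,H\in\E$, with $H$ maximal, and let $\mu\leq\ddcn{w}$. Then there
is $u\in\E$ with $\ddcn{u}=\mu$ and $w+H\leq u\leq H$. If $w\leq H$, one can
take $u\geq w$.
\end{theorem}

\begin{remark}
In~\cite{ACCH} part (1) is stated for $\tau\leq1$. The formula defining
$w^\tau$ satisfies $w^{c^n\tau}=(cw)^\tau$ for $c>0$, which gives the general
case. The last sentence of (2) is contained in the proof given there (see
also~\cite{AC}). Indeed, $u$ is constructed as the limit of the upper envelopes
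of families
\[
\{\varphi\in\E:\ddcn{\varphi}\geq\mu_j,\ \varphi\leq\min(w_j,H)\},
\]
where $\mu_j\leq\mu$ and $w_j\geq w$. If $w\leq H$, each of these families
contains $w$.
\end{remark}

It is convenient to work with a formally weaker version of local domination.

\begin{definition}
A Radon measure $\mu$ on $X$ is \emph{admissible} if $\mu_s$ is a countable sum
of measures $\nu_j$, where $\nu_j$ is carried by an open set $U_j$ on which
$\nu_j\leq\ddcn{w_j}$ for some $w_j\in\D(U_j)$.
\end{definition}

Locally dominated measures are admissible. So is every Radon measure for which
$\mu_s$ is zero or atomic.

\section{Some auxiliary results}\label{sec_aux}

The first lemma concerns finite measures and is a direct consequence of the
results just quoted (compare~\cite{Qu}). In particular, it shows that
admissible measures are locally dominated.

\begin{lemma}\label{lem_finite}
If $\mu$ is a finite admissible measure on $\Omega$, then $\mu\leq\ddcn{g}$ for
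some $g\in\F$.
\end{lemma}

\begin{proof}
After splitting the $\nu_j$ further, we may assume that each is carried by a
ball that is relatively compact in $U_j$. By (P3) and (P4) we may then take
$w_j\in\F(\Omega)$. Choose $\varepsilon_j>0$ so small that
$w=\sum\varepsilon_jw_j\in\F$. Since $\ddcn{w}\geq\varepsilon_j^n\nu_j$ for all
$j$, we have $\mu_s=\tau\ddcn{w}$ for some $\tau\geq0$ vanishing off
$\{w=-\infty\}$. The functions $w^{\min(\tau,k)}$ decrease with $k$ and have
mass at most $\mu(\Omega)$. Their limit is therefore in $\F$, and its
Monge-Amp\`ere measure is $\mu_s$. Add to it the solution for $\mu_r$ given by
(P5).
\end{proof}

A function in $\F$ may equal $-\infty$ on a dense set, so it cannot be glued to
another one by simply taking a maximum. The next lemma makes gluing possible
at the price of a small error.

\begin{lemma}\label{lem_minorant}
Let $g\in\F$, and let $S\subset\Omega$ be a compact set that is not charged by
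$\ddcn{g}$. For every $\varepsilon>0$ there are $\phi\in\F$ and $M>0$ such that
$\phi\geq g$, $\|\phi\|\leq\varepsilon$, and $\phi\leq g+M$ near $S$.
\end{lemma}

\begin{proof}
Choose an open set $O$ with $S\subset O\Subset\Omega$ and
$\int_{\bar O}\ddcn{g}<\varepsilon^n$, and let $h=g_O$. By (P3) and (P4), the
mass of $\ddcn{h}$ on $\{h=-\infty\}$ is less than $\varepsilon^n$. Hence for
large $M$ the plurisubharmonic function $p=\max(h/M,-1)$ satisfies
$\int(-p)\ddcn{h}<\varepsilon^n$.

Let $h_j\in\Eo\cap C(\bar\Omega)$ decrease to $h$, and let $\phi_j$ be the
largest plurisubharmonic minorant of $\min(h_j+M,0)$. The sequence $[\phi_j]$
decreases and $h\leq\phi_j\leq0$. Moreover, $\phi_j$ is maximal on the open set
$\{h_j>-M\}$, and $p=-1$ outside that set. By (P2),
\[
\|\phi_j\|^n=\int_\Omega(-p)\ddcn{\phi_j}\leq\int_\Omega(-p)\ddcn{h}
<\varepsilon^n .
\]
The limit $\phi$ of $[\phi_j]$ satisfies $g\leq\phi\leq h+M$, and $h=g$ on $O$.
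\end{proof}

The last lemma is an inequality of Chern-Levine-Nirenberg type. What matters
is that its right-hand side is linear in $u$.

\begin{lemma}\label{lem_linear}
Let $g\in\F$, $g\not\equiv0$, and let $K$ be a compact subset of an open set
$\Omega'\subset\Omega$. There is a finite measure $\sigma$, with compact support
in $\Omega'$ and vanishing on pluripolar sets, such that $g\in L^1(\sigma)$ and
\[
\int_K\ddcn{u}\leq\lambda^{n-1}\int(-u)\,d\sigma
\]
whenever $\lambda>0$, $u\in\PSH(\Omega')$ and $\lambda g\leq u\leq0$.
\end{lemma}

\begin{proof}
By homogeneity we may take $\lambda=1$. First let $v\leq u\leq0$ be smooth
plurisubharmonic functions with $v<0$. The function $L=-\log(-v)$ is
plurisubharmonic. For a test function $\chi$ and an integer $p\geq0$, the
Cauchy-Schwarz inequality gives
\[
dd^c(\chi^2e^{-pL})\geq e^{-pL}\big(dd^c\chi^2-4\,d\chi\wedge d^c\chi
-p\chi^2dd^cL\big).
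\]
Hence, for every smooth closed positive $(n-1,n-1)$-form $T$, Stokes' theorem
yields
\[
\int\chi^2|v|^p\,dd^cu\wedge T\leq
C\int_{\supp\chi}|u||v|^p(\beta+p\,dd^cL)\wedge T ,
\]
where $C$ depends only on $\chi$. Take test functions
$\chi_0,\ldots,\chi_n\geq0$ on $\Omega'$, with $\chi_0=1$ on $K$ and
$\chi_{p+1}=1$ on $\supp\chi_p$. Apply the last inequality with $\chi=\chi_p$
for $p=0,\ldots,n-1$ in turn, using $|u|\leq|v|$ after each step but the last.
The result is
\begin{equation}\label{eq_cln}
\int\chi_0^2\ddcn{u}\leq\int|u|\,d\sigma_v,\qquad
\sigma_v=C\chi_n|v|^{n-1}\beta\wedge(\beta+dd^cL)^{n-1}.
\end{equation}
By regularization, \eqref{eq_cln} holds for all bounded plurisubharmonic
functions $v\leq u\leq0$ with $v<0$.

We have $dd^cL=|v|^{-1}dd^cv+|v|^{-2}dv\wedge d^cv$. Therefore $|v|\sigma_v$ is
at most a constant times the sum of the measures
\[
|v|^{n-k}(dd^cv)^k\wedge\beta^{n-k},\qquad
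|v|^{n-l-1}dv\wedge d^cv\wedge(dd^cv)^{l-1}\wedge\beta^{n-l},
\]
where $0\leq k\leq n-1$ and $1\leq l\leq n-1$. For $v\in\Eo$, those of the first
kind have mass at most $C\|v\|^n$ by B{\l}ocki's inequality~\cite{Bl93}. The
masses of the second kind are bounded by those of the first, by integration by
parts (compare~\cite{Bl06}). By approximation,
$\int|v|\,d\sigma_v\leq C\|v\|^n$ for every bounded $v\in\F$, $v\not\equiv0$.

Now let $\sigma_j$ be the measure $\sigma_v$ for $v=\max(g,-j)$. Then
$\sigma_j(\{g\leq-j\})\leq C/j$. By plurifine locality, the restrictions of
$\sigma_j$ to $\{g>-j\}$ increase to a measure $\sigma$. This measure vanishes on
pluripolar sets and satisfies $\int|g|\,d\sigma<\infty$, so it is finite. If
$g\leq u\leq0$ and $j\geq i$, then \eqref{eq_cln} gives
\[
\int\chi_0^2\ddcn{\max(u,-i)}\leq\int|u|\,d\sigma+Ci/j .
\]
Let $j\to\infty$ and then $i\to\infty$.
\end{proof}

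\section{Monge-Amp\`ere measures on Stein manifolds}\label{sec_stein}

We begin by constructing subsolutions on $\C^n$, without any control of their
growth.

\begin{proposition}\label{prop_entire}
If $\nu$ is an admissible measure on $\C^n$, then $\nu\leq\ddcn{W}$ for some
$W\in\D(\C^n)$.
\end{proposition}

\begin{proof}
Let $B_r$ be the ball of radius $r$ around the origin. For $2\leq k\leq j$ and
$\phi\in\F(B_{j+1})$, let $R_k\phi\in\F(B_k)$ be the function $\phi_{B_{k-1}}$ of
(P3), formed in $B_k$. There is a constant $C_j>0$ such that
$\|R_k\phi\|\leq C_j\|\phi\|$. Otherwise we could find $\phi^{(i)}$ with
$\|\phi^{(i)}\|\leq2^{-i}$ and $\|R_k\phi^{(i)}\|\geq i$. Their sum $\phi$ would
lie in $\F(B_{j+1})$ and satisfy $\|R_k\phi\|\geq i$ for all $i$, which is
impossible.

For $k\geq2$ we shall construct $W_k\in\D(B_k)$ and $\phi_k\in\F(B_{k+1})$ such
that $\ddcn{W_k}\geq\nu$ on $B_k$, $\|\phi_k\|\leq2^{-k}/C_k$, and
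\begin{equation}\label{eq_step}
W_k+\phi_k\leq W_{k+1}\leq W_k\quad\text{on }B_{k-1}.
\end{equation}
Lemma~\ref{lem_finite} provides $W_2$. Suppose that $W_k$ is given, and let
$A\geq0$ be an upper bound for it on $B_{k-1/4}$. By (P3), applied to $W_k-A$,
some function in $\F(B_{k+1})$ is at most $W_k$ on $B_{k-1/2}$. Adding a function
from Lemma~\ref{lem_finite}, we get $g\in\F(B_{k+1})$ with
\[
g\leq W_k\ \text{ on }B_{k-1/2},\qquad\ddcn{g}\geq\nu\ \text{ on }B_{k+1}.
\]
Choose $t\in(k-1,k-\frac12)$ such that $\ddcn{g}$ does not charge $\partial B_t$.
Lemma~\ref{lem_minorant} gives $\phi_k$ of the required size with
$\phi_k\leq g+M$ near $\partial B_t$. Put $G=g+C(|z|^2-(k-1)^2)$, where
$C(t^2-(k-1)^2)>M+A$. Then $G\geq W_k+\phi_k$ near $\partial B_t$, so
\[
W_{k+1}=\begin{cases}\max(W_k+\phi_k,G)&\text{on }B_t,\\
G&\text{on }B_{k+1}\setminus B_t\end{cases}
\]
belongs to $\D(B_{k+1})$. It satisfies \eqref{eq_step}, because
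$G\leq g\leq W_k$ on $B_{k-1}$. On $B_t$ its Monge-Amp\`ere measure dominates
$\nu_r$ by (P5). It also dominates $\nu_s$ there, by (P4), since $W_{k+1}$ is at
most $W_k$ plus a constant. As $\nu_r$ and $\nu_s$ are mutually singular, it
dominates $\nu$ on $B_t$. Near $B_{k+1}\setminus B_t$ we have $W_{k+1}=G$, and
the induction is complete.

On $B_{k-1}$ the sequence $[W_j]_{j\geq k}$ decreases and is bounded below by
$W_k+\sum_{j\geq k}R_k\phi_j$, which is in $\D(B_k)$ by (P2). By (P1), the limit
$W$ has the required properties.
\end{proof}

The following example of a Fatou-Bieberbach map is classical.

\begin{lemma}\label{lem_fb}
There is an injective holomorphic map $\Psi:\C^n\to\C^n$, with Jacobian
determinant $1$, whose image lies in $Y=\{z:|z_1|\leq\max(2,|z_2|)\}$.
\end{lemma}

\begin{proof}
It is enough to treat $n=2$ and take the product with the identity. The
automorphism $h(x,y)=(x^2+y/2,x/2)$ has constant Jacobian determinant, and
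$A=h'(0)$ has eigenvalues $\pm\frac12$. Since $(\frac12)^2<\frac12$, Theorem~9.1
in~\cite{RR} shows that $A^{-k}h^k$ converges to a biholomorphic map from the
basin of attraction of $0$ onto $\C^2$. This map has Jacobian determinant $1$,
and we let $\Psi$ be its inverse.

If $|x|>\max(2,|y|)$ and $(x',y')=h(x,y)$, then
$|x'|>\frac32|x|>\max(2,|y'|)$. The orbit of such a point tends to infinity, so
the basin lies in $Y$.
\end{proof}

\begin{proposition}\label{prop_map}
Let $\mu$ be a Radon measure on a Stein manifold $X$. There is a holomorphic map
$\Phi:X\to\C^n$ with image in $Y$ such that
\begin{enumerate}
\item $\Phi_*\mu$ is finite on compact subsets of $\C^n$,
\item $\mu$ does not charge the critical set of $\Phi$,
\item all fibers of $\Phi$ are discrete.
\end{enumerate}
\end{proposition}

\begin{proof}
Embed $X$ in some $\C^N$, and let $f_1,\ldots,f_q$ be the restrictions of the
monomials of degree at most $n$. Their differentials span every cotangent
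space, and their linear combinations take arbitrary values at any $n+1$
distinct points. We extend this list to a sequence $[f_j]$ of holomorphic
functions such that $\sum_j\sup_K|f_j|<\infty$ for every compact set $K$, and
\begin{equation}\label{eq_large}
\int_Xs^{-2n}\,d\mu<\infty,\qquad\text{where }s^2=\sum_j|f_j|^2\geq1 .
\end{equation}
To do so, exhaust $X$ by holomorphically convex compact sets $K_l$, each
contained in the interior of the next. There are finitely many holomorphic
functions whose largest modulus is less than $1$ on $K_l$ and greater than $1$
on the closure of $K_{l+2}\setminus K_{l+1}$. For each $l$, append sufficiently
high powers of these functions to the list.

Let $a_1,a_2,\ldots$ be independent standard Gaussian vectors in $\C^n$. Almost
surely, $F=\sum f_ja_j$ converges locally uniformly. Put $\Phi=\Psi\circ F$, with
$\Psi$ from Lemma~\ref{lem_fb}. For fixed $x$, the vector $F(x)$ is Gaussian with
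density at most $(\pi s(x)^2)^{-n}$. For a ball $B$, the volume of $\Psi^{-1}(B)$
is at most that of $B$. Therefore the expectation of $\mu(\Phi^{-1}(B))$ is at
most
\[
\pi^{-n}\operatorname{vol}(B)\int_Xs^{-2n}\,d\mu ,
\]
and by \eqref{eq_large} property (1) holds almost surely.

For fixed $x$ and fixed $[a_j]_{j>q}$, the Jacobian determinant of $F$ at $x$ is
a non-zero polynomial in $a=(a_1,\ldots,a_q)$. By Fubini's theorem, (2) holds
almost surely too. We can thus fix $[a_j]_{j>q}$ so that (1) and (2) hold for
almost every $a$.

Let $Z\subset X^{n+1}$ be the set of $(n+1)$-tuples of distinct points. The map
\[
\C^{nq}\times Z\ni(a,x_0,\ldots,x_n)\longmapsto
\big(F(x_i)-F(x_0)\big)_{i=1}^n\in\C^{n^2}
\]
is a submersion, already in the variable $a$. By Sard's theorem, for almost
every $a$ its zero set in $Z$ is empty or a manifold of dimension
$n(n+1)-n^2=n$. A fiber of $F$ that is not discrete contains an analytic disc.
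The tuples of distinct points of that disc would form an $(n+1)$-dimensional
manifold inside the zero set. Hence (3) holds for almost every $a$.
\end{proof}

\begin{theorem}\label{thm_stein}
For a Radon measure $\mu$ on a Stein manifold $X$, the following are
equivalent:
\begin{enumerate}
\item $\mu=\ddcn{u}$ for some $u\in\D(X)$;
\item every point has a neighborhood $U$ on which $\mu\leq\ddcn{w}$ for some
$w\in\D(U)$;
\item $\mu$ is admissible.
\end{enumerate}
\end{theorem}

\begin{proof}
Only the implication from (3) to (1) needs proof.

\smallskip
\emph{Step 1: a subsolution.} Take $\Phi$ from Proposition~\ref{prop_map}. The
measure $\mu$ is carried by countably many open sets on which $\Phi$ is
biholomorphic. Consequently the Radon measure $\nu=\Phi_*\mu$ satisfies
$\nu_s=\Phi_*\mu_s$ and is admissible. Let $W$ be given by
Proposition~\ref{prop_entire}, and put $w=W\circ\Phi$.

We claim that $w\in\D(X)$. The fibers of $\Phi$ are discrete. So each $x\in X$
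has a connected neighborhood $U$, relatively compact in a chart, such that
$\Phi:U\to B$ is a proper branched covering of a ball. Let $m$ be its degree.
The domain $U$ is hyperconvex. Near $\Phi(x)$, and up to a constant, $W$ agrees
with the limit of a decreasing sequence $g_j\in\Eo(B)$ with bounded masses.
Monge-Amp\`ere measures of bounded functions do not charge the branch locus.
Thus $g_j\circ\Phi\in\Eo(U)$ and $\|g_j\circ\Phi\|^n=m\|g_j\|^n$, which proves
the claim.

If a Borel set $E$ lies in an open set on which $\Phi$ is biholomorphic, then
\[
\int_E\ddcn{w}=\int_{\Phi(E)}\ddcn{W}\geq\nu(\Phi(E))\geq\mu(E).
\]
Hence $\ddcn{w}\geq\mu$ on $X$.

\smallskip
\emph{Step 2: a maximal majorant.} The function $|z_2|^2+\cdots+|z_n|^2$ is
proper on $Y$, and $W$ is bounded above on compact sets. So there is a smooth
increasing convex function $\chi$ such that
\[
w\leq H:=\chi\big(|\Phi_2|^2+\cdots+|\Phi_n|^2\big)\quad\text{on }X.
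\]
The function $H$ is smooth and plurisubharmonic, and it is pulled back from
$\C^{n-1}$. Therefore $\ddcn{H}=0$, that is, $H$ is maximal.

\smallskip
\emph{Step 3: a solution.} Consider the non-empty family
\[
\mathcal S=\{v\in\D(X):v\leq H,\ \ddcn{v}\geq\mu\},
\]
ordered pointwise. By Choquet's lemma, the regularized supremum of a chain in
$\mathcal S$ is that of an increasing sequence in the chain. It belongs to
$\mathcal S$ by (P1). Zorn's lemma then gives $u\in\mathcal S$ that lies below no
other member of $\mathcal S$.

Let $B$ be a ball, relatively compact in a chart, with $\mu(\partial B)=0$. Let
$u_j$ be continuous plurisubharmonic functions that decrease to $u$ near
$\bar B$. Let $h_j\in C(\bar B)$ be the maximal plurisubharmonic function on $B$
with boundary values $u_j$ (\cite{BT76}). Then $h=\lim h_j\geq u$ is maximal and
bounded above. After subtracting a constant from $u$ and $h$, we may apply
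Theorem~\ref{thm_acch}(2). It gives $v\in\D(B)$ with
\[
u\leq v\leq h,\qquad\ddcn{v}=\mu\quad\text{on }B.
\]
For $\zeta\in\partial B$ we have
$\limsup_{z\to\zeta}v(z)\leq\lim u_j(\zeta)=u(\zeta)\leq H(\zeta)$. It follows
that $v\leq H$ on $B$, and that $v$, extended by $u$ outside $B$, is
plurisubharmonic on $X$. The extension is in $\D(X)$ by (P1), and it is in
$\mathcal S$ because $\mu(\partial B)=0$. By the choice of $u$ it equals $u$. Thus
$\ddcn{u}=\mu$ on $B$, and such balls cover $X$.
\end{proof}

\begin{theorem}\label{thm_converse}
For a domain $X$ in a Stein manifold, the following are equivalent:
\begin{enumerate}
\item $X$ is Stein;
\item every admissible measure on $X$ equals $\ddcn{u}$ for some $u\in\D(X)$;
\item every smooth volume form on $X$ is at most $\ddcn{u}$ for some $u\in\D(X)$.
\end{enumerate}
\end{theorem}

\begin{proof}
In view of Theorem~\ref{thm_stein}, it remains to show that (3) fails when $X$
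is not Stein. By the theorem of Docquier and Grauert~\cite{DG}, there is then a
coordinate ball $B$ such that $X\cap B$ is not pseudoconvex. Hence there is a
continuous family of closed analytic discs $\Delta_t\subset B$, $0\leq t\leq1$,
with all boundaries in $X$, such that $\Delta_t\subset X$ for $t<1$ and
$\Delta_1$ meets $\partial X$.

Choose $r>0$ so that the closed $r$-neighborhood $K$ of
$\bigcup_t\partial\Delta_t$ lies in $X\cap B$. For $t<1$, choose $0<r_t\leq r$ so
that the open $r_t$-neighborhood of $\Delta_t$ lies in $X\cap B$. The union $V$
of these neighborhoods is open and connected, and its closure meets
$\partial X$. The maximum principle on translates of the discs shows that
$u\leq\max_Ku$ on $V$ for every $u\in\PSH(X)$.

Take disjoint balls $B_j=B(x_j,2\delta_j)\Subset V$ that shrink to a point of
$\partial X$. By the two-constants theorem there are $c_j>0$ with the following
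property: a subharmonic function $v\leq0$ on $V$ that is at most $-1$ on
$B(x_j,\delta_j)$ is at most $-c_j$ on $B_1$. Put $T_j=j/(c_j\delta_j^2)$, and let
$\mu$ be a smooth volume form on $X$ with $\mu\geq T_j^n\beta^n$ on each $B_j$.

Suppose that $u\in\D(X)$ and $\ddcn{u}\geq\mu$. We may assume that $u\leq0$ on
$V$. The comparison principle (Corollary~3.2 in~\cite{ACCH}) gives
$u\leq T_j(|z-x_j|^2-4\delta_j^2)$ on $B_j$. Hence $u\leq-3j$ on $B_1$ for every
$j$, which is impossible.
\end{proof}

\section{The Dirichlet problem for measures on pluripolar sets}\label{sec_dir}

The main step is to turn a mixed Monge-Amp\`ere measure into a pure one by a
perturbation that is small in mean.

\begin{lemma}\label{lem_osc}
Let $u,v\in\F$ with $v\leq u$, let $h\in\Eo$, and let $\delta>0$. Let $\sigma$ be a
finite measure with compact support in $\Omega$ that vanishes on pluripolar
sets. Then there is $u'\in\F$ such that $v\leq u'\leq u$,
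$\int(u-u')\,d\sigma<\delta$, and
\begin{equation}\label{eq_gain}
\int_\Omega(-h)\ddcn{u'}\geq\int_\Omega(-h)\,dd^cu\wedge(dd^cv)^{n-1}-\delta .
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $v\not\equiv0$. Let $u_k,v_k\in\Eo\cap C(\bar\Omega)$ decrease
to $u$ and $v$. Replacing $u_k$ by $\max(u_k,v_k)$, we have $v_k\leq u_k$. By (P2)
we can fix $j$ such that $v_j\not\equiv0$ and
\begin{equation}\label{eq_j}
\int_\Omega(-h)\,dd^cu_j\wedge(dd^cv_j)^{n-1}\geq
\int_\Omega(-h)\,dd^cu\wedge(dd^cv)^{n-1}-\delta .
\end{equation}
Put $A=\max|v_j|$. Let $0<\eta<1$ be so small that the compact set
$Q=\{v_j\leq-\eta\}$ contains $\supp\sigma$. Set
\[
t=A/\eta,\qquad b=(1+\eta)\max(u,-2t),\qquad b_k=(1+\eta)\max(u_k,-2t).
\]
Since $u_j\geq-A$, we have $b_k\leq u_j$ for $k\geq j$.

\smallskip
\emph{Step 1.} There are $k\geq j$ and $\phi\in\PSH(\Omega)$ such that
\begin{equation}\label{eq_phi}
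\phi\leq b-b_k\leq0,\qquad\int(-\phi)\,d\sigma<\eta .
\end{equation}
Indeed, $b$ is bounded and $\tilde b=0$.So there is a plurisubharmonic $\phi_1\leq0$ that equals $b$ off a compact set
$K$ and has $\int(-\phi_1)\,d\sigma$ as small as we please. By quasicontinuity
and Dini's theorem, $b_k\to b$ uniformly on $K\setminus G$, where
$G\Subset\Omega$ is an open set of arbitrarily small capacity. Let $\phi_2$ be
$\sup|b|$ times the relative extremal function of $G$. As $\sigma$ vanishes on
pluripolar sets, $\int(-\phi_2)\,d\sigma$ can also be made arbitrarily small.
Take $\phi=\phi_1+\phi_2-\eta'$ with $\eta'>0$ small, and then take $k$ large.

\smallskip
\emph{Step 2.} There is a function $\ell=\frac1m\log|f|$, with $f$ holomorphic on
$\Omega$, such that
\begin{equation}\label{eq_ell}
\ell<b_k-\eta\ \text{ on }Q,\qquad\int(b_k-\ell)\,d\sigma\leq3\eta\,\sigma(\Omega).
\end{equation}
By Bremermann's approximation theorem~\cite{Br}, there are an integer $m$ and
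holomorphic functions $f_1,\ldots,f_N$ on $\Omega$ with
\[
b_k-3\eta<\max_i\tfrac1m\log|f_i|<b_k-2\eta\quad\text{on }Q.
\]
Passing to powers, we may assume that $\log N<m\eta$. Then every sum
$f=\sum_le^{i\theta_l}f_l$ satisfies the first inequality in \eqref{eq_ell}. By
Jensen's formula, the mean of $\log|f|$ over the angles $\theta_l$ is at least
$\max_l\log|f_l|$. So some choice of angles gives the second inequality.

\smallskip
\emph{Step 3.} Define
\[
U=\max(\ell,v_j),\qquad p=\max(\ell,b_k+v_j)+\phi\qquad\text{on }Q,
\]
and let $U=v_j$ and $p=b_k+v_j+\phi$ outside $Q$. Near $\partial Q$ we have
$\ell<b_k+v_j\leq v_j$, so both functions are plurisubharmonic. By
\eqref{eq_phi} and \eqref{eq_ell},
\begin{equation}\label{eq_p}
v_j\leq U\leq u_j,\qquad p\leq\min(U,b),\qquad
\int(b-p)\,d\sigma\leq(3\sigma(\Omega)+1)\eta .
\end{equation}
The function $U$ is continuous, and it is pluriharmonic on the open set
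$\{U>v_j\}$. Thus $(U-v_j)\,dd^cU\wedge T=0$ for every product $T$ of $n-2$
factors $dd^cU$ or $dd^cv_j$. Applying $dd^c$ to these identities, we get
\begin{equation}\label{eq_U}
\ddcn{U}=dd^cU\wedge(dd^cv_j)^{n-1}.
\end{equation}

\smallskip
\emph{Step 4.} We now modify $u$ where it is not too negative. Let
\[
q=\begin{cases}\max(p,u-A)&\text{on }\{u\geq-t\},\\
u-A&\text{on }\{u<-t\}.\end{cases}
\]
To see that $q$ is plurisubharmonic, define $q_i$ by the same formula with $u_i$
in place of $u$. On $\{-2t\leq u_i\leq-t\}$ we have
\[
p\leq b\leq b_i=(1+\eta)u_i\leq u_i-A .
\]
Hence $q_i=\max(p,u_i-A)$ on the open set $\{u_i>-2t\}$, while $q_i=u_i-A$ on the
open set $\{u_i<-t\}$. So the $q_i$ are plurisubharmonic, and they decrease to
$q$.

We have $q\leq u$, since $p\leq b\leq u$ on $\{u\geq-t\}$. We also have $q\leq U$,
since $p\leq U$ and $u-A\leq-A\leq v_j$. Therefore $u'=\max(q,v)$ satisfies
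$v\leq u'\leq\min(u,U)$. By (P2), \eqref{eq_U} and \eqref{eq_p},
\[
\int_\Omega(-h)\ddcn{u'}\geq\int_\Omega(-h)\ddcn{U}\geq
\int_\Omega(-h)\,dd^cu_j\wedge(dd^cv_j)^{n-1}.
\]
Together with \eqref{eq_j}, this proves \eqref{eq_gain}. Finally, wherever $u$ is
finite,
\[
0\leq u-u'\leq u-q\leq\min(A,\eta|u|)+(b-p).
\]
The constant $A$ does not depend on $\eta$, and $u$ is finite $\sigma$-almost
everywhere. So the integral of the right-hand side with respect to $\sigma$ is
less than $\delta$ if $\eta$ is small enough.
\end{proof}

\begin{proposition}\label{prop_mixed}
Let $u_0,v\in\F$ with $v\leq u_0$, and let $\sigma$ and $\delta$ be as in
Lemma~\ref{lem_osc}. There is $u\in\F$ such that $v\leq u\leq u_0$,
$\int(u_0-u)\,d\sigma\leq\delta$, and
\[
\ddcn{u}=dd^cu\wedge(dd^cv)^{n-1}.
\]
\end{proposition}

\begin{proof}
Let $[h_k]$ run infinitely often through each member of a countable uniformly
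dense subset of $\Eo\cap C(\bar\Omega)$. Define $u_k$ by applying
Lemma~\ref{lem_osc} to $u_{k-1}$, $v$, $h_k$ and $2^{-k}\delta$. The sequence
$[u_k]$ decreases to a function $u\geq v$, and $\int(u_0-u)\,d\sigma\leq\delta$. By
(P2) and \eqref{eq_gain},
\[
\int_\Omega(-h)\ddcn{u}\geq\int_\Omega(-h)\,dd^cu\wedge(dd^cv)^{n-1}
\]
for each $h=h_k$, and hence for all $h\in\Eo\cap C(\bar\Omega)$. The opposite
inequality holds by (P2), since $v\leq u$. Every test function is a difference
of two such functions $h$ (Lemma~3.1 in~\cite{Ce04}), so the two measures are
equal.
\end{proof}

We shall use Proposition~\ref{prop_mixed} with $v=\lambda g$ and
$\varepsilon\lambda^{n-1}=1$. If $u_0\leq\varepsilon g$ on an open set, then
(P4) shows that
\begin{equation}\label{eq_amp}
\ddcn{u}\geq\ddcn{g}\quad\text{on pluripolar subsets of that set,}
\end{equation}
no matter how small $\varepsilon$ is. The next lemma uses this to make the
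influence of a distant measure negligible, whatever its mass.

\begin{lemma}\label{lem_far}
For every domain $O\Subset\Omega$ there is a compact set $K\subset\Omega$ with the
following property. Let $\mu$ be an admissible measure that is carried by a
pluripolar set and has compact support in $\Omega\setminus K$, and let
$\delta>0$. Then there are $u,\psi\in\F(\Omega)$ such that
\[
\ddcn{u}\geq\mu,\qquad\|\psi\|^n\leq2\delta,\qquad u\geq\psi-\delta\ \text{ on }O .
\]
\end{lemma}

\begin{proof}
Fix $\rho\in\Eo\cap C(\bar\Omega)$, $\rho\not\equiv0$, and numbers
$\max_{\bar O}\rho<c<c'<0$. Let $K=\{\rho\leq c'\}$. The component $\Omega'$ of
$\{\rho<c\}$ that contains $\bar O$ is hyperconvex.

By Lemma~\ref{lem_finite} there is $g\in\F$ with $\ddcn{g}\geq\mu$. Adding $\rho$,
we may assume that $g\leq\rho$. Let $\sigma$ be the measure that
Lemma~\ref{lem_linear} associates with $g$ and $\bar O\subset\Omega'$. Choose
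$t\in(c,c')$ such that $\ddcn{g}$ does not charge $S=\{\rho=t\}$.

Apply Lemma~\ref{lem_minorant} with $\varepsilon=2^{-i}$, $i\geq1$. The resulting
functions have their sum in $\F$, so they tend to zero outside a pluripolar set.
They lie above $g\in L^1(\sigma)$. By dominated convergence one of them, say
$\phi$, satisfies
\[
\int(-\phi)\,d\sigma\leq\delta,\qquad\phi\leq g+M\ \text{ near }S .
\]
Take $C$ with $C(t-c)>M$, and define the plurisubharmonic function
\[
w=\begin{cases}\max\big(\phi,g+C(\rho-c)\big)&\text{on }\{\rho<t\},\\
g+C(\rho-c)&\text{on }\{\rho\geq t\}.\end{cases}
\]
Then $\phi\leq w\leq0$ on $\Omega'$, and $(1+C)g\leq w+Cc\leq0$ on $\Omega$.

Choose $\varepsilon>0$ so small that $a=-\varepsilon Cc$ is at most $\delta$ and
$\lambda=\varepsilon^{-1/(n-1)}$ is at least $(1+C)\varepsilon$. Apply
Proposition~\ref{prop_mixed} to $u_0=\varepsilon w-a$ and $v=\lambda g$, to get $u$
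with $\int(u_0-u)\,d\sigma\leq\varepsilon\delta$. On $\{\rho>t\}$ we have
$u_0\leq\varepsilon g$, so \eqref{eq_amp} gives $\ddcn{u}\geq\mu$.

On $\Omega'$ we have $\lambda g\leq u+a\leq\varepsilon w\leq0$. Form the function
$y=(u+a)_O$ of (P3) in $\Omega'$. Since $y\geq u+a$, Lemma~\ref{lem_linear} yields
\[
\|y\|^n=\int_{\bar O}\ddcn{y}\leq\frac1\varepsilon\int(-u-a)\,d\sigma
=\frac1\varepsilon\int(u_0-u)\,d\sigma+\int(-w)\,d\sigma\leq2\delta .
\]
As $u=y-a$ on $O$, a subextension $\psi$ of $y$ to $\Omega$ has the required
properties.
\end{proof}

\begin{theorem}\label{thm_dir}
Let $\mu$ be an admissible measure on $\Omega$ that is carried by a pluripolar
set. For every maximal $H\in\E$ there is $u\in\N(H)$ with $\ddcn{u}=\mu$. Moreover,
$H$ is a limit in $L^1_{loc}(\Omega)$ of such solutions.
\end{theorem}

\begin{proof}
Let $O_1\Subset O_2\Subset\cdots$ be any exhaustion of $\Omega$ by domains, and let
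$K_k$ be the compact set that Lemma~\ref{lem_far} associates with $O_k$.
Enlarging these sets, we may assume that they exhaust $\Omega$ and that each lies
in the interior of the next. Let $\mu_0$ be the restriction of $\mu$ to $K_2$. For
$k\geq1$, let $\mu_k$ be its restriction to $K_{k+2}\setminus K_{k+1}$.

Fix $\gamma>0$. For $k\geq1$, Lemma~\ref{lem_far} gives $u_k,\psi_k\in\F$ with
\[
\ddcn{u_k}\geq\mu_k,\qquad\|\psi_k\|\leq2^{-k}\gamma,\qquad
u_k\geq\psi_k-2^{-k}\gamma\ \text{ on }O_k .
\]
For $\mu_0$, take $g$ from Lemma~\ref{lem_finite}. Apply
Proposition~\ref{prop_mixed} to the pair $\varepsilon g$,
$\varepsilon^{-1/(n-1)}g$, with $\varepsilon$ small and with $\sigma$ the
Lebesgue measure on $O_1$. By \eqref{eq_amp} we obtain $u_0\in\F$ with
$\ddcn{u_0}\geq\mu_0$ and $\|u_0\|_{L^1(O_1)}\leq\gamma$.

Put $w=\sum_{k\geq0}u_k$ and $\psi=\sum_{k\geq1}\psi_k\in\F$. For every $j\geq1$,
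\begin{equation}\label{eq_sum}
w\geq u_0+\cdots+u_{j-1}+\psi-\gamma\quad\text{on }O_j .
\end{equation}
By (P1) it follows that $w\in\E$ and $\ddcn{w}\geq\sum\mu_k=\mu$. Since
$\tilde u_k=0$, we have $\tilde w\geq\sum_{k\geq j}u_k$ for every $j$. These tails
tend to zero almost everywhere, so $w\in\N$. Theorem~\ref{thm_acch}(2) now gives
a solution $u$ with $w+H\leq u\leq H$.

Finally, B{\l}ocki's inequality~\cite{Bl93} bounds the $L^1$-norm of $\psi$ by
$C\|\psi\|\leq C\gamma$, where $C$ depends only on $\Omega$. Hence \eqref{eq_sum}
with $j=1$ shows that $\|u-H\|_{L^1(O_1)}\to0$ as $\gamma\to0$. As $O_1$ was
arbitrary, the last assertion follows.
\end{proof}

\begin{corollary}\label{cor_range}
Let $\mathcal K$ be $\E$ or $\N$. A Radon measure $\mu$ on $\Omega$ is the
Monge-Amp\`ere measure of a function in $\mathcal K$ if and only if $\mu$ is
admissible and $\mu_r$ is the Monge-Amp\`ere measure of a function in
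$\mathcal K$.
\end{corollary}

\begin{proof}
Necessity follows from Theorem~\ref{thm_acch}(2) with $H=0$. Conversely, add a
solution for $\mu_r$ to the solution in $\N$ for $\mu_s$ given by
Theorem~\ref{thm_dir}. The sum is a subsolution in $\mathcal K$, and
Theorem~\ref{thm_acch}(2) applies again.
\end{proof}

\begin{remark}
The condition on $\mu_r$ cannot be omitted. The last two paragraphs of the proof
of Theorem~\ref{thm_converse}, with $V=\Omega$, give a smooth volume form with no
subsolution that is bounded above.
\end{remark}

\begin{remark}
Theorem~\ref{thm_dir} is false for $n=1$, by the Blaschke condition. The
assumption $n\geq2$ enters through the relation $\varepsilon\lambda^{n-1}=1$.
\end{remark}

\end{document}
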